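\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\bF{\mathbf F}
\def\bx{\mathbf x}
\def\by{\mathbf y}
\def\bz{\mathbf z}
\def\bl{\boldsymbol\ell}
\def\ep{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\newcommand{\e}{\mathop{\mathbf{e}}\nolimits}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\labelenumi}{\alph{enumi})}

\begin{document}
\title{Spiral Delone sets and homeomorphisms of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For every $d\ge2$ we construct a transitive bi-Lipschitz homeomorphism $T$ of $S^{d-1}$ and a point $x$ such that $\{\sqrt[d]{j}\,T^j(x)\mid j\in\N\}$ is a Delone set, answering a question of Akiyama. We determine all radii which can replace $\sqrt[d]{j}$ and, for $d=2$, all homeomorphisms which can replace $T$.
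\end{abstract}
\maketitle

A sunflower head is often modelled by the points $\sqrt j\,\e(j\alpha)$, where $\e(\theta)=e^{2\pi\theta\sqrt{-1}}$. Each point lies a little further out than the previous one, and its direction is obtained by a fixed rule. We ask which radii and which rules fill $\R^d$ evenly. A subset of $\R^d$ is {\it uniformly discrete} if the distances between its distinct points are bounded away from zero, {\it relatively dense} if it meets all balls of some fixed radius, and a {\it Delone set} if both hold. Throughout, $d\ge 2$, $m=d-1$, and $f(1)<f(2)<\cdots$ are positive reals. For a map $T$ of the unit sphere $S^m\subset\R^d$ and $x\in S^m$, put
$$
X(f,T,x)=\{f(j)\,T^j(x)\mid j\in\N\}.
$$

Let $\|\cdot\|$ be the distance to $\Z$, and call $\alpha$ {\it badly approximable} if $\inf_{q\in\N}q\|q\alpha\|>0$. Akiyama \cite{Ak} proved that $\{\sqrt j\,\e(j\alpha)\}$ is relatively dense, or uniformly discrete, exactly when $\alpha$ is badly approximable. According to \cite{AT}, the sufficiency was known to Yudin. Akiyama asked for an extension to other radii, and for a transitive action $T$ on $S^m$ such that $\{\sqrt[d]{j}\,T^j(x)\}$ is a Delone set. For $d\geq 3$ no rotation will do, since it leaves a line or a plane invariant.

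Marklof \cite{Ma} characterized the sequences $u_j\in S^1$ for which $\{\sqrt j\,u_j\}$ is a Delone set. Adiceam and Tsokanos \cite{AT} extended the criterion to every $d$, and constructed Delone sets $\{\sqrt[d]{j}\,u_j\}$ by lifting toral sequences to the sphere. As they point out, this is a different approach from finding an orbit of a transitive map. Another higher dimensional version of phyllotaxis, by images of lattices, is given in \cite{GKO}. To our knowledge, no continuous $T$ was known for any $d\ge3$.

We begin with a condition on the radii. Put $\nu(R)=\#\{j\mid f(j)\le R\}$. We call $f$ {\it admissible} if $\nu$ is finite and there is $W>0$ such that
\begin{equation}\label{Adm}
\nu(R+W)-\nu(R)\asymp R^{m}\qquad\text{for all large }R.
\end{equation}
For instance, $f(j)=\sqrt[d]{j}+O(1)$ is admissible. The weaker condition $f(j)\sim\sqrt[d]{j}$ is not enough, as $\sqrt[d]{j}+\lfloor\log j\rfloor^2$ shows. Let $\sigma$ be the surface measure of $S^m$.

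\begin{lem}\label{Nec}
If $u_j\in S^m$ and $\{f(j)u_j\}$ is a Delone set, then $f$ is admissible. More precisely, there is $W$ such that for each cap $J\subseteq S^m$ and $R\ge R_0(J)$,
$$
\#\{j\mid R<f(j)\le R+W,\ u_j\in J\}\asymp\sigma(J)R^m,
$$
with implied constants independent of $J$.
\end{lem}

\begin{proof}
Suppose that the balls of radius $\rho$ about the points cover $\R^d$, and that those of radius $\rho'$ are disjoint. Put $W=3\rho$ and $\Omega=\{tu\mid R<t\le R+W,\ u\in J\}$, and keep only the points in $\Omega$. Their small balls lie in the $\rho'$-neighbourhood of $\Omega$, of volume $(W+2\rho'+o(1))\sigma(J)R^m$. Their large balls cover the part of $\Omega$ further than $\rho$ from its complement, of volume $(\rho+o(1))\sigma(J)R^m$.
\end{proof}

Our main result says that a single homeomorphism realizes all the radii allowed by Lemma \ref{Nec}.

\begin{thm}\label{Main}
For every $d\ge2$ there is a transitive bi-Lipschitz homeomorphism $T$ of $S^{d-1}$ such that the following statements are equivalent for every $f$.
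\begin{enumerate}
\item $\{f(j)u_j\}$ is a Delone set for some sequence $u_j\in S^{d-1}$.
\item $f$ is admissible.
\item $X(f,T,x)$ is a Delone set for a dense set of $x\in S^{d-1}$.
\end{enumerate}
In particular, $\{\sqrt[d]{j}\,T^j(x)\mid j\in\N\}$ is a Delone set for a dense set of $x$.
\end{thm}

In the plane we can list all solutions. The theorem of \cite{Ak} is the case $f(j)=\sqrt j$ of the first part below.

\begin{thm}\label{Plane}
Let $d=2$ and $x\in S^1$.
\begin{enumerate}
\item Let $f$ be admissible and $T(u)=\e(\alpha)u$. Then $X(f,T,x)$ is relatively dense if and only if it is uniformly discrete, if and only if $\alpha$ is badly approximable.
\item Let $T$ be a homeomorphism of $S^1$. Then $X(f,T,x)$ is a Delone set if and only if $f$ is admissible and $T$ is conjugate, by a bi-Lipschitz map, to a rotation by a badly approximable angle.
\end{enumerate}
\end{thm}

For odd $d$, ``a dense set of $x$'' in Theorem \ref{Main} cannot be replaced by ``all $x$'' for any continuous map (\S\ref{Open}). For $d\geq 3$ our $T$ is not smooth, and we do not know whether a smooth one exists.

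Theorem \ref{Plane} is proved in \S\ref{Circle}. It includes the case $d=2$ of Theorem \ref{Main}. For $d\ge3$ the basic object is a hyperbolic homeomorphism of a square which permutes a grid at every dyadic scale (\S\ref{Twist}). We join the cycles of each grid into one orbit in \S\ref{Shadow} and \S\ref{Euler}, pass to the sphere in \S\ref{Sphere}, and finish the proof in \S\ref{Final}.

Several ingredients are classical. The map of the square is an instance of Thurston's multitwist construction \cite{Th}, in the infinite type form due to Hooper (see \cite{DHV}). Lemma \ref{Sh} is a form of the shadowing lemma of Anosov and Bowen. The use of Eulerian circuits is modelled on de Bruijn sequences \cite{dB}; compare their Diophantine use in \cite{FMS}, and the cyclic approximations of Lax \cite{La}. The description of the sphere as two cubes is also used in \cite{AT}.

\section{Homeomorphisms of the circle}\label{Circle}

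A set is {\it $\ep$-dense} if every point of the ambient space is within $\ep$ of it, and {\it $\ep$-separated} if its distinct points are at least $\ep$ apart. We often use the identity
\begin{equation}\label{Polar}
|Ru-R'u'|^2=(R-R')^2+RR'|u-u'|^2\qquad(u,u'\in S^m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Plane}]
a) Suppose $q\|q\alpha\|\ge C>0$ for all $q$. Then $N$ consecutive multiples of $\alpha$ are $C/N$-separated in $\T=\R/\Z$. They are also $O(1/N)$-dense. Indeed, Dirichlet's theorem gives coprime $p,q$ with $1\le q\le N$ and $|q\alpha-p|<1/N$. Thus $q>CN$, and $j\alpha$ is within $1/N$ of $jp/q$ for $0\le j<q$. The condition $R<f(j)\le R+W$ selects $\asymp R$ consecutive indices, so \eqref{Polar} shows that $X(f,T,x)$ is a Delone set.

Suppose that $X(f,T,x)$ is $s$-separated. Cut $(R,R+W]$ into $\lceil2W/s\rceil$ equal intervals. For large $R$, one of them contains $f(j)$ for more than $c_1R+1$ consecutive $j$. By \eqref{Polar}, $\|q\alpha\|\ge c_2/R$ for $1\le q\le c_1R$. Here $c_1,c_2>0$ do not depend on $R$. Taking $R=q/c_1$ gives $q\|q\alpha\|\ge c_1c_2$ for all large $q$, so $\alpha$ is badly approximable.

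Suppose that $X(f,T,x)$ is $\rho$-dense in $\R^2$. The condition $|f(j)-R|\le\rho$ selects $O(R)$ consecutive indices, whose directions are $O(1/R)$-dense. Hence there is $K\in\N$ such that $\{j\alpha\mid 0\le j<N\}$ is $K/N$-dense in $\T$ for all $N$. For $N=4Kq$, these points are within $4K\|q\alpha\|$ of $q^{-1}\Z$, and one of them is within $1/(4q)$ of $1/(2q)$. Therefore $q\|q\alpha\|\ge1/(16K)$.

b) If $h$ is a bi-Lipschitz homeomorphism of $S^1$, then so is the map $Ru\mapsto Rh(u)$ of $\R^2$, by \eqref{Polar}. Thus bi-Lipschitz conjugation preserves the Delone property, and sufficiency follows from a).

Conversely, let $X(f,T,x)$ be a Delone set. Then $f$ is admissible and the orbit of $x$ is dense. By Poincar\'e's classification \cite[Chapter 11]{KH}, a circle homeomorphism with a dense orbit has the form $T(u)=h(\e(\alpha)h^{-1}(u))$, with $h$ a homeomorphism and $\alpha$ irrational. For an arc $J$, the proportion of $N$ consecutive orbit points lying in $J$ tends to $\sigma(h^{-1}J)/2\pi$ as $N\to\infty$, uniformly in the first index. Lemma \ref{Nec} now gives $\sigma(h^{-1}J)\asymp\sigma(J)$ for all arcs $J$. So $h$ is bi-Lipschitz, and $\alpha$ is badly approximable by a).
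\end{proof}

\section{Multitwists on a square}\label{Twist}

Put $D=[-1,1]^2$, $\ep_k=2^{-k}$ and $D_k=[-1+\ep_k,1-\ep_k]^2$ for $k\ge1$. Tile $D_1$ by four squares of side $\ep_1$, and for $k\geq 2$ tile the ring between $D_{k-1}$ and $D_k$ by squares of side $\ep_k$. We call these closed squares {\it faces} and their corners {\it vertices}. The vertices cut the boundaries of the faces into {\it edges}. Let $w(t)$ be the side length of a face $t$. For a vertex $v$ put $w(v)=\max_{t\ni v}w(t)$, so that $w(v)\in\{w(t),2w(t)\}$ whenever $v\in t$. A vertex belongs to at most four faces, and a face contains at most eight vertices.

A {\it flag} is a triple $(v,e,t)$ of a vertex, an edge and a face with $v\in e\subset t$. It defines the triangle with corners $v$, the midpoint $\hat e$ of $e$, and the centre $\hat t$ of $t$. These triangles tile the interior of $D$. Let $\hat p$ be the midpoint of $[v,\hat t\,]$. We identify the triangle with the rectangle
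$$
\{(a,b)\mid 0\le a\le w(t),\ 0\le b\le w(v)\}
$$
by the homeomorphism which sends $(0,0)$, $(0,w(v))$, $(w(t),w(v))$, $(w(t),0)$ to $v,\hat e,\hat t,\hat p$, and is affine on both sides of the diagonal corresponding to $[\hat e,\hat p]$. Each side of this rectangle is shared with one other flag:
$$
\begin{array}{c|c|c|c}
\text{side}&\text{segment}&\text{length}&\text{the other flag has another}\\ \hline
a=0&[v,\hat e]&w(v)&\text{face}\\
a=w(t)&[\hat p,\hat t\,]&w(v)&\text{edge}\\
b=0&[v,\hat p]&w(t)&\text{edge}\\
b=w(v)&[\hat e,\hat t\,]&w(t)&\text{vertex}
\end{array}
$$
The two flags give the same length and parametrization to their common side. Thus the rectangles define a path metric on the interior of $D$, which we call the {\it flat metric}. Up to similarity only finitely many identifications are used. So the flat metric is bi-Lipschitz equivalent to the Euclidean one.

A point is {\it regular} if it is not a corner of a rectangle. Near regular points we use orientation preserving flat charts in which the lines $b=\mathrm{const}$ are horizontal. They are obtained from the coordinates $(a,b)$ by sign changes and rational translations. Their transition maps have the form $z\mapsto\pm z+c$ with $c$ rational. In particular, slopes are well defined.

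The rectangles of the flags with a given vertex $v$, glued along their vertical sides, form a {\it horizontal cylinder} of height $w(v)$ and circumference $c(v)=2\sum_{t\ni v}w(t)$. Those with a given face $t$, glued along their horizontal sides, form a {\it vertical cylinder} of width $w(t)$ and circumference $c(t)=2\sum_{v\in t}w(v)$. The ratios $c(v)/w(v)$ and $c(t)/w(t)$ are integers not exceeding $32$. Put $\mu=4\cdot32!$. In oriented coordinates on the cylinders, define
\begin{align*}
H(a,b)&=(a+\mu b,\ b)&&\text{on }(\R/c(v)\Z)\times[0,w(v)],\\
V(a,b)&=(a,\ b+\mu a)&&\text{on }[0,w(t)]\times(\R/c(t)\Z).
\end{align*}
Each map is the identity on the boundaries of its cylinders, and changes flat lengths by a bounded factor. The cylinders shrink as they approach $\partial D$. Hence $H$ and $V$ are bi-Lipschitz homeomorphisms of $D$ which fix $\partial D$ pointwise. They fix all corners of rectangles, and are affine near regular points. The derivative of $HV$ is $\pm A$, where
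$$
A=\begin{pmatrix}1&\mu\\0&1\end{pmatrix}\begin{pmatrix}1&0\\ \mu&1\end{pmatrix}=\begin{pmatrix}1+\mu^2&\mu\\ \mu&1\end{pmatrix}.
$$
The eigenvalues of $A$ are positive and irrational. Its expanding and contracting directions are orthogonal and have irrational slopes. The expanding one makes an angle $\vartheta$ with the horizontal, where $\tan2\vartheta=2/\mu$ and $0<\sin\vartheta<1/2$.

The sides of the rectangles in $D_k$ are multiples of $\ep_k$. Cut these rectangles into flat squares of side $\ep_k$, called the {\it cells of level $k$}, and let $L_k$ be the set of their centres. The sets $L_k$ are pairwise disjoint, $\#L_k\asymp4^k$, and $L_k$ is $O(\ep_k)$-dense in $D$.

\begin{lem}\label{Grid}
$H$ and $V$ permute $L_k$. Both fix the centre of every cell of level $k$ which has a side on $\partial D_k$.
\end{lem}

\begin{proof}
In a cylinder tiled by cells of level $k$, the centres have coordinates in $\ep_k(\Z+\frac12)$. Since $\mu$ is even, the twist permutes them. This applies to all vertical cylinders in $D_k$, and to the horizontal cylinders with $w(v)\ge4\ep_k$. Any other horizontal cylinder meeting $L_k$ has $w(v)\in\{\ep_k,2\ep_k\}$. There a centre has $b\in\frac14w(v)\Z$, so $\mu b\in c(v)\Z$ and $H$ fixes it.

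A cell with a side on $\partial D_k$ lies in a face with $w(t)=\ep_k$. Then $w(v)\le2\ep_k$, so $H$ fixes its centre. So does $V$, because $\mu a=\mu w(t)/2\in c(t)\Z$.
\end{proof}

\section{Shadowing of chains}\label{Shadow}

In this section distances are measured in the flat metric. A {\it link of level $k$} is an oriented straight segment $\ell$ from a point $y\in L_k$ to a point $z$, of one of three kinds:
\begin{itemize}
\item the {\it trivial link}, with $z=y$;
\item a {\it side link}, of length $\ep_k$, which crosses a side of the cell of $y$ and ends at the centre $z\in L_k$ of the cell beyond that side;
\item a {\it descending link}, which ends at the centre $z\in L_{k+1}$ of one of the four quarters of the cell of $y$.
\end{itemize}
For a side link, let $U(\ell)$ be the union of the two open cells and the open side crossed by $\ell$. Otherwise let $U(\ell)$ be the open cell of $y$. In all cases $U(\ell)$ consists of regular points, and a chart identifies it with an open rectangle.

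In this chart, the expanding line through $y$ and the contracting line through $z$ meet at a point $\omega(\ell)$, the {\it marker} of $\ell$. The triangle $y\,\omega(\ell)\,z$ has a right angle at the marker. For a side link one leg has length $\ep_k\sin\vartheta<\ep_k/2$. For a descending link both legs are at most $\sqrt2\,\ep_k/4$. So the marker lies in an open cell of level $k$ contained in $U(\ell)$.

\begin{lem}\label{Sep}
There is $\eta\in(0,1)$ with the following property. For each link $\ell$ of level $k$, the disc of radius $\eta\ep_k$ about $\omega(\ell)$ lies in $U(\ell)$, and $\omega(\ell)$ is at least $3\eta\ep_k$ away from the marker of any other link of level $k$ or $k+1$.
\end{lem}

\begin{proof}
Relative to the centre of the open cell containing it, the position of $\omega(\ell)$ is $\ep_k$ times a vector from a finite set independent of $k$. Hence its distance from the boundary of this cell is $\gg\ep_k$, which proves the first assertion. Moreover, in the coordinates of any rectangle, the markers of levels $k$ and $k+1$ lie in $\ep_k(\frac14\Z^2+Y)$ for a fixed finite set $Y$. They are at distance $\gg\ep_k$ from the boundary of the rectangle. So two of them either coincide or are $\gg\ep_k$ apart.

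Suppose that $\omega(\ell)=\omega(\ell')$, where $\ell'$ goes from $y'$ to $z'$. Then $y$ and $y'$ are the ends of a segment of regular points in the expanding direction. Its displacement vector is rational, because centres have rational coordinates and the transition maps are rational. As the slope is irrational, this vector is zero. So the expanding legs of the two triangles coincide. The same holds for the contracting legs, and thus $\ell=\ell'$.
\end{proof}

The markers depend only on the eigendirections of $A$. We may therefore fix $s\in\N$ so large that the larger eigenvalue $\lambda$ of $A^{2s}$ satisfies $\lambda>2+3/\eta$. Put
$$
F_0=(HV)^s,\qquad F=F_0^2.
$$
A {\it chain} is a sequence of links $\ell_i$, from $y_i$ to $z_i$, such that $y_{i+1}=F(z_i)$. It is either indexed by $i\ge0$, or indexed by $\Z$ and periodic. By Lemma \ref{Grid}, the level $k_i$ of $\ell_i$ satisfies $k_{i+1}-k_i\in\{0,1\}$.

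\begin{lem}\label{Sh}
To every chain one can assign an orbit $x_{i+1}=F(x_i)$ such that $x_i\in U(\ell_i)$ is within $\eta\ep_{k_i}$ of $\omega(\ell_i)$. A periodic chain is assigned an orbit with the same period. If two chains agree and have level $k$ for $i_0\le i\le i_1$, then their orbits satisfy
\begin{equation}\label{Comp}
\sum_{i=i_0}^{i_1}\dist(x_i,x_i')\le8\ep_k.
\end{equation}
\end{lem}

\begin{proof}
On $U(\ell_i)$ take orthonormal coordinates along the expanding and contracting directions, with origin $\omega(\ell_i)$. Choose their signs successively so that the derivative of $F$ at $z_i$ is $\mathrm{diag}(\lambda,\lambda^{-1})$. Write $y_i=(-\beta_i,0)$ and $z_i=(0,\gamma_i)$, so that $|\beta_i|,|\gamma_i|\le\ep_{k_i}$. For a one-sided chain put $\gamma_i=0$ when $i<0$. Define $x_i=(\xi_i,\zeta_i)$ by
$$
\xi_i=\sum_{h\ge1}\lambda^{-h}\beta_{i+h},\qquad\zeta_i=-\sum_{h\ge1}\lambda^{-h}\gamma_{i-h}.
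$$
Since $|\beta_{i+h}|\le\ep_{k_i}$ and $|\gamma_{i-h}|\le2^h\ep_{k_i}$, we have $|\xi_i|+|\zeta_i|\le3\ep_{k_i}/(\lambda-2)<\eta\ep_{k_i}$. Thus $x_i\in U(\ell_i)$. Furthermore
\begin{equation}\label{Rec}
\lambda\xi_i=\xi_{i+1}+\beta_{i+1},\qquad\lambda^{-1}(\zeta_i-\gamma_i)=\zeta_{i+1}.
\end{equation}
The segment from $z_i$ to $x_i$ in $U(\ell_i)$ consists of regular points. So $F$ maps it to a straight segment starting at $y_{i+1}$, with displacement $(\lambda\xi_i,\lambda^{-1}(\zeta_i-\gamma_i))$. By \eqref{Rec} this is the segment from $y_{i+1}$ to $x_{i+1}$ in $U(\ell_{i+1})$. Hence $F(x_i)=x_{i+1}$.

Reversing all the signs does not change the points $x_i$, so the construction commutes with shifting a periodic chain. This gives the periodicity. Finally, where two chains agree we may use the same coordinates for both. By \eqref{Rec}, the differences $\xi_i-\xi_i'$ and $\zeta_i-\zeta_i'$ are multiplied at each step by $\lambda$ and $\lambda^{-1}$. They are always at most $2\ep_k$ in absolute value. Summing two geometric series gives \eqref{Comp}.
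\end{proof}

By Lemmas \ref{Sep} and \ref{Sh}, we have the following.
\begin{equation}\label{Far}
\begin{minipage}{0.85\textwidth}
Orbit points assigned to two different links, one of level $k$ and the other of level $k$ or $k+1$, are at least $\eta\ep_k$ apart.
\end{minipage}
\end{equation}

\section{Eulerian circuits}\label{Euler}

From now on $m\ge2$ and $n=\lfloor m/2\rfloor$. Distances are Euclidean, and implied constants may depend on $d$. Bold letters denote $n$-tuples, and $\bF_0,\bF$ are the maps of $D^n$ acting as $F_0,F$ on each factor.

Let $E_k$ be the set of trivial links and side links of level $k$. Define a directed multigraph $\Gamma_k$ with vertex set $L_k^n$ as follows. Each $\bl\in E_k^n$, with tuples of initial and terminal points $\by$ and $\bz$, is an edge from $\by$ to $\bF(\bz)$. The number of edges is $N_k=(\#E_k)^n\asymp2^{2nk}$.

\begin{lem}\label{Eu}
$\Gamma_k$ has a circuit which uses every edge exactly once. Moreover $N_{k+1}\ge4N_k$.
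\end{lem}

\begin{proof}
Let $g(y)$ be the number of links in $E_k$ starting at $y$. By reversal it is also the number ending at $y$. We have $g(y)=5$ unless the cell of $y$ has a side on $\partial D_k$. So Lemma \ref{Grid} gives $g\circ F=g$. The out-degree of $\by=(y_1,\dots,y_n)$ is $\prod_h g(y_h)$, and its in-degree is $\prod_h g(F^{-1}y_h)$. These are equal.

If $\bz$ and $\bz'$ differ by a side link in one coordinate, then the vertex $\bz$ has edges to both $\bF(\bz)$ and $\bF(\bz')$. Any two points of $L_k$ are joined by a succession of side links, since the cells tile the square $D_k$. As $\bF$ permutes $L_k^n$, the underlying undirected graph is connected. Euler's theorem now gives the circuit.

Each cell of level $k$ contains four cells of level $k+1$, none with a side on $\partial D_{k+1}$. Thus $\#E_{k+1}\ge20\,\#L_k\ge4\,\#E_k$.
\end{proof}

Fix such a circuit for every $k$. It is a periodic chain in each coordinate. So Lemma \ref{Sh} assigns to it a periodic orbit $O_k\subset D_k^n$ of $\bF$. By \eqref{Far}, $O_k$ has exactly $N_k$ points and is $c\ep_k$-separated, where $c\in(0,1)$ is independent of $k$. The next lemma supplies the remaining dimension when $m$ is odd.

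\begin{lem}\label{Phi}
For every $\kappa>0$ there are $k_1\in\N$ and a $\kappa$-Lipschitz function $\phi:D^n\to\R$, vanishing on $\partial(D^n)$, such that
$$
\sum_{\bx\in O_k}\phi(\bx)\equiv\ep_k\pmod1\qquad\text{for all }k\ge k_1.
$$
\end{lem}

\begin{proof}
Let $\psi_k$ be the distance to $\partial(D^n)\cup O_1\cup\dots\cup O_{k-1}$. The earlier orbits have at most $N_k/3$ points in total, and each of these is closer than $c\ep_k/2$ to at most one point of $O_k$. Also $O_k$ is at distance at least $\ep_k$ from $\partial(D^n)$. Therefore
$$
B_k:=\sum_{\bx\in O_k}\psi_k(\bx)\ge\frac{2N_k}{3}\cdot\frac{c\ep_k}{2}\gg2^k.
$$
Choose $k_1$ with $\sum_{k\ge k_1}1/B_k\le\kappa$. For $k=k_1,k_1+1,\dots$ choose $a_k\in[0,1/B_k)$ successively so that the sum of $\sum_{h=k_1}^ka_h\psi_h$ over $O_k$ is congruent to $\ep_k$. Each $\psi_h$ is $1$-Lipschitz, and it vanishes on $O_k$ when $h>k$. So $\phi=\sum_{h\ge k_1}a_h\psi_h$ has the required properties.
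\end{proof}

By \eqref{Comp}, there is a constant $K$ such that $\sum_i|\bx_i-\bx'_i|\le K\ep_k$ over any interval of indices on which two chains of $n$-tuples agree and have level $k$. We fix $\phi$ and $k_1$ as in Lemma \ref{Phi} with $\kappa=1/(2K)$.

\section{The map on the sphere}\label{Sphere}

We construct $T$ on the boundary $\Sigma$ of a convex polytope in $\R^d$ containing the origin in its interior. Radial projection is a bi-Lipschitz map from $\Sigma$ onto $S^m$, and we use it to identify the two. We also define an integer $r$, a subset $P\subset\Sigma$, and integers $Q_k$.

{\it The case $m=2n$.} Let $\Delta(\bz)$ be the distance from $\bz\in D^n$ to $\partial(D^n)$. This is a concave piecewise linear function. Put
$$
\Sigma=\{(\bz,\pm\Delta(\bz))\mid\bz\in D^n\},\qquad T(\bz,\pm\Delta(\bz))=(\bF_0\bz,\mp\Delta(\bF_0\bz)).
$$
Let $r=2$ and $Q_k=N_k$, and let $P$ be the upper half of $\Sigma$, identified with $D^n$. Then $T^r=\bF$ on $P$.

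{\it The case $m=2n+1$.} Put $\Sigma=\partial(D^{n+1})$, $P=\partial D\times D^n$, $r=n+1$ and $Q_k=2^kN_k$. Identify $\partial D$ with $\T$ by normalized arc length. Define $\Phi(\theta,\bz)=(\theta+\phi(\bz),\bz)$ on $P$, and let $\Phi$ be the identity on the rest of $\Sigma$. This map is continuous because $\phi$ vanishes on $\partial(D^n)$. Put
$$
\Psi(z_0,z_1,\dots,z_n)=(z_1,\dots,z_n,F(z_0)),\qquad T=\Psi\circ\Phi.
$$
The map $\Psi$ permutes the sets $\{z_h\in\partial D\}$ cyclically, and $F$ is the identity on $\partial D$. Hence
$$
T^r(\theta,\bz)=(\theta+\phi(\bz),\bF(\bz))\qquad\text{on }P.
$$

In both cases $T^{\pm1}$ is continuous and is Lipschitz on each facet. So $T$ is a bi-Lipschitz homeomorphism of $\Sigma$. The {\it pieces} $P,T(P),\dots,T^{r-1}(P)$ cover $\Sigma$ and are permuted cyclically. A point of $P$ whose $D^n$-component lies in $D_k^n$ is at distance at least $\ep_k$ from all the other pieces. The integers $M_k=rQ_k$ increase with $k$ and satisfy $M_k\asymp2^{km}$.

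\begin{prop}\label{Block}
Let $k_0\ge k_1$, and let $0=\tau_{k_0}<\tau_{k_0+1}<\cdots$ be multiples of $r$ with $\tau_{k+1}-\tau_k\ge M_k$. Put $I_k=[\tau_k,\tau_{k+1})\cap\Z$. Then there is $x\in\Sigma$ whose orbit $u_j=T^j(x)$ has the following properties for all $k\ge k_0$.
\begin{enumerate}
\item As $j$ runs over any $2M_k$ consecutive elements of $I_k$, the points $u_j$ are $O(\ep_k)$-dense in $\Sigma$.
\item If $j\in I_k$ and $j<j'<j+M_k$, then $|u_j-u_{j'}|\gg\ep_k$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $J_k=\{i\in\Z\mid ri\in I_k\}$. We build a chain of $n$-tuples $(\bl_i)_{i\ge0}$, starting at any vertex of $\Gamma_{k_0}$. For $i\in J_k$ we follow the circuit of $\Gamma_k$ periodically, from the vertex at which we have arrived. At the last index of $J_k$, however, we replace the edge by a tuple of descending links with the same initial points. This leads to a vertex of $\Gamma_{k+1}$, and the construction continues. Let $(\bx_i)$ be the orbit of $\bF$ given by Lemma \ref{Sh}. Note that $\bx_i\in D_k^n$ for $i\in J_k$.

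If $m$ is even, take $x=\bx_0\in P$, so that $u_{ri}=\bx_i$. If $m$ is odd, take $x=(0,\bx_0)\in P$, so that $u_{ri}=(\theta_i,\bx_i)$ with $\theta_{i+1}=\theta_i+\phi(\bx_i)$. In the odd case we claim that
\begin{equation}\label{Drift}
\|\theta_{i+qN_k}-\theta_i-q\ep_k\|\le\ep_k/2\qquad\text{whenever }q\ge0\text{ and }i,\ i+qN_k\in J_k.
\end{equation}
Indeed, on the indices $i,\dots,i+qN_k-1$ our chain agrees with $q$ turns of the circuit. The sum of $\phi$ over $q$ turns of $O_k$ is $q\ep_k$ modulo $1$. Replacing these points by those of our orbit changes the sum by at most $\kappa K\ep_k=\ep_k/2$.

a) Consider $Q_k$ consecutive indices $i$ in $J_k$. Every vertex $\by$ of $\Gamma_k$ is the initial point of $\bl_i$ for one of the first $N_k$ of them, and then $\bx_i$ is within $O(\ep_k)$ of $\by$. If $m$ is odd, the same vertex recurs at $i+qN_k$ for $0\le q<2^k$. By \eqref{Drift}, the corresponding angles are $\ep_k$-dense in $\T$. So in both cases the points $u_{ri}$ are $O(\ep_k)$-dense in $P$. Any $2M_k$ consecutive elements of $I_k$ contain $Q_k$ consecutive complete groups $\{ri,\dots,ri+r-1\}$. Applying $T^a$ for $0\le a<r$ proves a).

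b) We have $j'\in I_k\cup I_{k+1}$. Write $j=ri+a$ and $j'=ri'+a'$ with $0\le a,a'<r$. If $a\ne a'$, then $T^{-a}(u_{j'})$ lies in a piece other than $P$, so it is at least $\ep_k$ away from $u_{ri}=T^{-a}(u_j)$. As $T^a$ is bi-Lipschitz, this proves b) in this case.

If $a=a'$, then $0<i'-i<Q_k$, and it suffices to separate $u_{ri}$ from $u_{ri'}$. When $\bl_i\ne\bl_{i'}$, this follows from \eqref{Far}. Suppose that $\bl_i=\bl_{i'}$. Then both tuples have level $k$, so $i,i'\in J_k$. They are not descending, because only one index of $J_k$ carries descending links. The circuit uses each edge once, so $i'-i=qN_k$ with $1\le q<Q_k/N_k$. This is impossible for even $m$. For odd $m$ we have $1\le q<2^k$, and \eqref{Drift} gives $\|\theta_{i'}-\theta_i\|\ge\ep_k/2$.
\end{proof}

Taking $\tau_{k+1}-\tau_k=2M_k$, we see from a) that $T$ has a dense forward orbit, that is, $T$ is transitive.

\section{Delone property of $X(f,T,x)$}\label{Final}

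\begin{proof}[Proof of Theorem \ref{Main}]
Clearly c) implies a), and a) implies b) by Lemma \ref{Nec}. It remains to deduce c) from b). For $d=2$, any rotation by a badly approximable angle works, by Theorem \ref{Plane}. Let $d\ge3$ and let $T$ be the map of \S\ref{Sphere}, viewed on $S^m$. Take $c_1,c_2,W>0$ with
$$
c_1R^m\le\nu(R+W)-\nu(R)\le c_2R^m\qquad\text{for large }R.
$$
Fix $\delta>0$ so small that $c_2(\delta2^{k+2})^m<M_k$ for all $k$. We have $\nu(\delta2^{k+1})-\nu(\delta2^k)\gg_{f,\delta}2^{k(m+1)}$ for large $k$, while $M_k\asymp2^{km}$. So if $k_0$ is large, Proposition \ref{Block} applies with multiples $\tau_k$ of $r$ satisfying
\begin{equation}\label{Tau}
\tau_k=\nu(\delta2^k)+O(1)\qquad(k>k_0).
\end{equation}
Let $u_j=T^j(x)$ be the resulting orbit. For large $k$, \eqref{Tau} gives
$$
\delta2^{k-1}<f(j)\le\delta2^{k+2}\qquad(j\in I_k).
$$
The radii are distinct and tend to infinity, so both properties need only be checked far from the origin.

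To prove uniform discreteness, let $j<j'$ with $j\in I_k$ and $k$ large. If $f(j')>f(j)+W$, the two points are more than $W$ apart. Otherwise
$$
j'-j\le\nu(f(j)+W)-\nu(f(j))\le c_2f(j)^m<M_k.
$$
Then \eqref{Polar} and Proposition \ref{Block} b) give
$$
|f(j)u_j-f(j')u_{j'}|\ge f(j)\,|u_j-u_{j'}|\gg\delta.
$$

To prove relative denseness, fix $h\in\N$ with $hc_1(\delta2^k)^m\ge6M_{k+1}$ for all $k$. Let $u\in S^m$ and $\delta2^k\le R<\delta2^{k+1}$, with $k$ large. The condition $R<f(j)\le R+hW$ selects at least $6M_{k+1}$ consecutive indices. By \eqref{Tau} they lie in $I_{k-1}\cup I_k\cup I_{k+1}$, so one of these three intervals contains $2M_{k+1}$ of them. By Proposition \ref{Block} a), one such $j$ satisfies $|u_j-u|\ll\ep_k$. Therefore
$$
|f(j)u_j-Ru|\le hW+R\,|u_j-u|\le hW+O(\delta).
$$

Thus $X(f,T,x)$ is a Delone set. Replacing $x$ by another point of its forward orbit shifts all $\tau_k$ by a constant, which preserves \eqref{Tau}. So the same argument applies to every point of this orbit, and the orbit is dense.
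\end{proof}

\section{Open questions}\label{Open}

The rotations in Theorem \ref{Plane} are smooth and work for every starting point. In higher dimensions, periodic points restrict both features.

\begin{prop}\label{Obs}
Let $T:S^{d-1}\to S^{d-1}$ be continuous.
\begin{enumerate}
\item If $d$ is odd, there is $x$ such that $X(f,T,x)$ is not relatively dense for any $f$.
\item Suppose that some $X(f,T,x)$ is a Delone set, that $T^q(p)=p$, and that $T^q$ is differentiable at $p$. Then the powers of the derivative of $T^q$ at $p$ are unbounded.
\end{enumerate}
\end{prop}

\begin{proof}
a) The Lefschetz number of $T^2$ is $1+(\deg T)^2\ne0$. So $T^2$ has a fixed point $x$, and $X(f,T,x)$ lies on at most two rays.

b) Suppose that the powers have norm at most $B$, and put $u_j=T^j(x)$. By relative denseness and \eqref{Polar}, there is $C$ with $|u_j-p|\le C/f(j)$ for infinitely many $j$. Fix $N$ and take such a $j$ large. Differentiability gives $|u_{j+qi}-p|\le(B+1)C/f(j)$ for $0\le i\le N$, and \eqref{Adm} gives $f(j+qN)\le f(j)+W$. So the ball of radius $(B+1)C+W$ about $f(j)p$ contains $N+1$ points of $X(f,T,x)$. Since $N$ is arbitrary, this contradicts uniform discreteness.
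\end{proof}

Can $T$ in Theorem \ref{Main} be a smooth diffeomorphism when $d\ge3$? By Proposition \ref{Obs}, it could have no elliptic periodic point. For even $d\ge4$, is there a homeomorphism of $S^{d-1}$ for which every starting point gives a Delone set?

\end{document}
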